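\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zero}{\mathsf{0}}
\newcommand{\Succ}{\mathsf{s}}
\newcommand{\Pred}{\mathsf{p}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\tri}{\mathrel{\triangleright}}
\newcommand{\IOpen}{I\mathrm{Open}}
\newcommand{\IE}{I\exists_{1}}

\title{Clause Set Cycles, Open Induction, and the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inductive theorem proving, clause set cycles, open induction, weak arithmetic}

\begin{document}

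\begin{abstract}
  In this article we give a short, self-contained proof of the theorem of Hetzl and Vierling that some clause set is refutable by a clause set cycle but not by open induction.
  Our clause set has three clauses, and our countermodel consists of the integers with the successor function and one binary relation.
  Open induction holds in this structure because its quantifier-free definable sets are finite or cofinite.
  The two earlier proofs depend on Shoenfield's axiomatization of open induction or on an extension of it, whereas ours needs no axiomatization.
  We then use the same idea to shorten the proofs of the accompanying results on triangular numbers and on the n-clause calculus.
\end{abstract}

\maketitle

\section{Introduction}

Automated inductive theorem proving is concerned with algorithms that search for proofs by induction, such as those needed to reason about loops and recursive programs.
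One way to find out what such an algorithm can prove is to compare it with theories that restrict the complexity of induction formulas.

Hetzl and Vierling \cite{HV20} made this comparison for provers that detect cycles during saturation, in particular for the n-clause calculus of Kersani and Peltier \cite{KP13}.
They introduced clause set cycles as an abstraction of these provers and showed that a refutation by a clause set cycle can be simulated by \(\exists_1\) induction.
Their main theorem \cite[Theorem~4.6]{HV20} says that quantifier-free, or open, induction does not suffice for such a simulation.
Its proof extends Shoenfield's finite axiomatization of open induction for addition \cite{Sho58} to a theory of triangular numbers, and then combines Herbrand's theorem with a comparison of growth rates.
The same authors later gave a shorter proof \cite[Section~3.1]{HV22}, which is the simplest one we know of.
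It uses a clause set asserting that some number is neither even nor odd, together with a model made of pairs of integers.
Open induction in that model is deduced from Shoenfield's theorem, so the analysis of the models of linear arithmetic remains part of the argument.

The proof presented here needs neither addition nor a predecessor function, and it relies on no earlier result.
We take a clause set which defines the doubling relation by recursion and asserts that some element has no double.
In the integers, with doubling defined only on the natural numbers, \(-1\) is such an element.
Every atom of this structure either holds everywhere or has at most one solution.
Hence a quantifier-free definable set that contains \(\N\) is cofinite, and a cofinite set of integers that is closed under the successor function is all of \(\Z\).
This is the entire argument.

Several of its ingredients have a history.
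Denying the totality of a recursively defined relation is the device of \cite{HV20}.
Verifying open induction by counting the solutions of atoms goes back to \cite{Sho58} and is also used in \cite{HV20}.
For the language with only zero and successor, the models of open induction were characterized by Shepherdson \cite{She65}, see also \cite{HW25}.
In related work, Berardi and Tatsuta \cite{BT19} separate a cyclic sequent calculus from induction by analyzing the definable sets of a structure built from copies of \(\N\) and \(\Z\) and a binary relation.
Our contribution is a choice of clause set and structure for which the counting of solutions is immediate.

Section~\ref{sec:cycles} recalls the definitions and the upper bound.
Section~\ref{sec:integers} verifies open induction in the integers, and Section~\ref{sec:main} derives the main theorem from this.
The remaining sections are not needed for the main theorem.
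They show that the method also yields the more specific results of \cite{HV20}: in Section~\ref{sec:triangular} we treat the triangular numbers, including their finite axiomatization, and in Section~\ref{sec:nclause} the n-clause calculus.

\section{\texorpdfstring{Cycles and \(\exists_1\) Induction}{Cycles and E1 Induction}}
\label{sec:cycles}

We use the definitions of \cite{HV20}.
The logic is classical many-sorted first-order logic with equality.
Each language has a sort \(\nat\) with a constant \(\Zero\) and a unary function symbol \(\Succ\), and further sorts will occur only in Section~\ref{sec:nclause}.
The numeral \(\Succ^k\Zero\) is written \(\overline{k}\), and \(\eta\) is a distinguished variable of sort \(\nat\).
A clause is a disjunction of literals preceded by universal quantifiers, which may leave some variables free.
We write clauses as implications where convenient.
A clause set is a finite conjunction of clauses.
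The notation \(\varphi \models \psi\) means that \(\varphi \rightarrow \psi\) is logically valid.

\begin{defi}
  A clause set \(S(\eta)\) is a \emph{clause set cycle} if
  \[
    S(\Zero) \models \bot \qquad\text{and}\qquad S(\Succ\eta) \models S(\eta).
  \]
  Such a cycle \emph{refutes} a clause set \(R(\eta)\) if, for some \(n \in \N\), we have \(R(\Succ^n\eta) \models S(\eta)\) and \(R(\overline{k}) \models \bot\) for all \(k < n\).
\end{defi}

Taking \(n = 0\) shows that every clause set cycle refutes itself.

\begin{defi}
  The induction axiom for a formula \(\psi(x,\vec z)\), with \(x\) of sort \(\nat\), is
  \[
    \forall \vec z \, \bigl( \psi(\Zero,\vec z) \wedge \forall x \, (\psi(x,\vec z) \rightarrow \psi(\Succ x,\vec z)) \rightarrow \forall x \, \psi(x,\vec z) \bigr).
  \]
  The theory \(\IOpen(L)\) consists of these axioms for the quantifier-free \(L\) formulas \(\psi\).
  The theory \(\IE(L)\) consists of these axioms for the \(\exists_1\) formulas of \(L\), that is, the formulas \(\exists \vec y \, \theta\) with \(\theta\) quantifier-free.
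\end{defi}

For completeness we include the upper bound \cite[Theorem~2.10]{HV20}.
A single induction suffices if the \(n\) initial cases are absorbed into the cycle, as is done in \cite[Section~3.1]{HV22}.

\begin{thm}
  If an \(L\) clause set \(R(\eta)\) is refuted by an \(L\) clause set cycle, then \(\IE(L) \vdash \neg R(\eta)\).
\end{thm}
\begin{proof}
  Let \(S\) and \(n\) witness the refutation.
  The formula
  \[
    \psi(x) := \neg S(x) \wedge \bigwedge_{k < n} \neg R(\Succ^k x)
  \]
  is logically equivalent to an \(\exists_1\) formula, and \(\psi(\Zero)\) is valid.
  Since \(\neg S(x)\) implies both \(\neg S(\Succ x)\) and \(\neg R(\Succ^n x)\), the formula \(\psi(x)\) implies \(\psi(\Succ x)\) as well as \(\neg R(x)\).
  Induction on \(\psi\) gives the claim.
\end{proof}

\section{Open Induction and the Integers}
\label{sec:integers}

In this section we construct the countermodel.
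Whenever we consider a term or formula in the variable \(x\) over a structure, its other variables are replaced by arbitrary fixed elements, called parameters.

\begin{lem}
  \label{lem:criterion}
  Let \(\mathcal{Z}\) be an \(L\) structure with domain \(\Z\) in which \(\Zero\) denotes \(0\) and \(\Succ\) denotes \(a \mapsto a+1\).
  If every atom in \(x\) with parameters defines a finite set or all of \(\Z\), then \(\mathcal{Z} \models \IOpen(L)\).
\end{lem}
\begin{proof}
  Let \(X \subseteq \Z\) be defined by a quantifier-free formula with parameters.
  As a Boolean combination of finite sets, \(X\) is finite or cofinite.
  Suppose that \(X\) contains \(0\) and is closed under the successor function.
  Then \(X\) is infinite, hence cofinite.
  So every integer lies above an element of \(X\), and therefore belongs to \(X\).
\end{proof}

\begin{defi}
  The language \(L_\D\) consists of \(\Zero\), \(\Succ\), and a binary predicate symbol \(\D\).
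  The structure \(\mathcal{Z}_\D\) has domain \(\Z\), interprets \(\Zero\) and \(\Succ\) as in Lemma~\ref{lem:criterion}, and interprets \(\D\) as \(\{(n,2n) \mid n \in \N\}\).
\end{defi}

\begin{prop}
  \label{prop:model}
  \(\mathcal{Z}_\D \models \IOpen(L_\D)\).
\end{prop}
\begin{proof}
  We apply Lemma~\ref{lem:criterion}.
  Every term denotes a function \(x \mapsto mx + c\) with \(m \in \{0,1\}\) and \(c \in \Z\).
  An equation between two terms thus holds everywhere or has at most one solution.
  Now consider an atom \(\D(mx+c, m'x+c')\).
  If \(m = m' = 0\), then it holds everywhere or nowhere.
  Otherwise \(2m \neq m'\), and the atom has at most one solution because it implies \(2(mx+c) = m'x+c'\).
\end{proof}

\section{Cycles and Open Induction}
\label{sec:main}

It remains to find a clause set cycle that is satisfied in \(\mathcal{Z}_\D\).

\begin{defi}
  The \(L_\D\) clause set \(S_\D(\eta)\) consists of the clauses
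  \begin{gather}
    \D(\Zero,\Zero), \tag{D1}\label{D1}\\
    \forall x \, \forall y \, (\D(x,y) \rightarrow \D(\Succ x, \Succ\Succ y)), \tag{D2}\label{D2}\\
    \forall y \, \neg \D(\eta,y). \tag{D3}\label{D3}
  \end{gather}
\end{defi}

\begin{lem}
  \label{lem:cycle}
  \(S_\D(\eta)\) is a clause set cycle.
\end{lem}
\begin{proof}
  In \(S_\D(\Zero)\) the third clause contradicts the first.
  By \eqref{D2}, the clause \(\forall y \, \neg\D(\Succ\eta,y)\) implies \(\forall y \, \neg\D(\eta,y)\).
  The other clauses do not contain \(\eta\), so \(S_\D(\Succ\eta) \models S_\D(\eta)\).
\end{proof}

We can now conclude the proof of \cite[Theorem~4.6]{HV20}.

\begin{thm}
  \label{thm:main}
  For some language \(L\) there is an \(L\) clause set \(S(\eta)\) that is refuted by a clause set cycle although \(\IOpen(L) \nvdash \neg S(\eta)\).
\end{thm}
\begin{proof}
  Take \(L = L_\D\) and \(S = S_\D\).
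  By Lemma~\ref{lem:cycle}, \(S_\D\) is a cycle and hence refutes itself.
  The structure \(\mathcal{Z}_\D\) satisfies \(S_\D(-1)\), and by Proposition~\ref{prop:model} it satisfies \(\IOpen(L_\D)\).
\end{proof}

\begin{rem}
  It is inessential that \(0\) is a successor in \(\Z\).
  We can equally use the domain \(\N \cup (\Z + \frac12)\), with the symbols interpreted by the same definitions and with \(\eta = \frac12\).
  The solutions of atoms are counted as before.
  A quantifier-free definable set that contains \(0\) and is closed under the successor function again contains \(\N\) and is cofinite, so it contains \(\Z + \frac12\) too.
  The theorem therefore remains true if \(\forall x \, \Succ x \neq \Zero\) and the injectivity of \(\Succ\) are added to \(\IOpen(L)\).
\end{rem}

\section{Open Induction and Triangular Numbers Revisited}
\label{sec:triangular}

In this section we apply the method to the example of \cite{HV20}.
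We write \(\triangle_n = n(n+1)/2\).
The language \(L_\triangleright\) has the function symbols \(\Zero\), \(\Succ\), \(\Pred\), \(+\) and the binary predicate symbol \(\triangleright\), and \(L'_\triangleright\) is \(L_\triangleright\) without \(\Pred\).

\begin{defi}
  The theory \(T_\triangleright\) consists of the universal closures of
  \[
    \begin{array}{ll@{\qquad}ll}
      \text{(A1)} & \Succ x \neq \Zero, & \text{(A6)} & \Zero \tri \Zero, \\
      \text{(A2)} & \Pred\Zero = \Zero, & \text{(A7)} & x \tri y \rightarrow \Succ x \tri \Succ x + y, \\
      \text{(A3)} & \Pred\Succ x = x, & \text{(A8)} & \Succ x \tri \Succ x + y \rightarrow x \tri y, \\
      \text{(A4)} & x + \Zero = x, & \text{(A9)} & x \tri y \wedge x \tri z \rightarrow y = z. \\
      \text{(A5)} & x + \Succ y = \Succ(x+y), & &
    \end{array}
  \]
  The theory \(T^I_\triangleright\) contains in addition the universal closures of
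  \[
    \begin{array}{ll@{\qquad}ll}
      \text{(B1)} & x \neq \Zero \rightarrow x = \Succ\Pred x, & \text{(B3)} & (x+y)+z = x+(y+z), \\
      \text{(B2)} & x+y = y+x, & \text{(B4)} & x+y = x+z \rightarrow y = z.
    \end{array}
  \]
  The clause set \(S_\triangleright(\eta)\) consists of (A4)--(A7) and \(\forall y \, \neg(\eta \tri y)\).
\end{defi}

The integers suffice for this clause set as well, which gives \cite[Corollary~4.5]{HV20}.

\begin{prop}
  \(S_\triangleright(\eta)\) is a clause set cycle and \(\IOpen(L'_\triangleright) \nvdash \neg S_\triangleright(\eta)\).
\end{prop}
\begin{proof}
  The first claim is proved like Lemma~\ref{lem:cycle}, using (A6) and (A7).
  For the second, take \(\Z\) with its usual zero, successor and addition, and interpret \(\triangleright\) as \(\{(n,\triangle_n) \mid n \in \N\}\).
  This structure satisfies \(S_\triangleright(-1)\).
  Terms denote polynomials in \(x\) of degree at most one, so an equation holds everywhere or has at most one solution.
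  An atom \(t \tri u\) holds everywhere or nowhere if \(t\) and \(u\) are both constant.
  Otherwise its solutions are roots of the nonzero polynomial \(t(t+1) - 2u\).
  Hence Lemma~\ref{lem:criterion} applies.
\end{proof}

Hetzl and Vierling also show that \(T_\triangleright\) with open induction is finitely axiomatizable and does not prove the totality of \(\triangleright\) \cite[Theorem~3.11 and Proposition~4.4]{HV20}.
To recover these results we replace finite sets by sets that are finite on each successor chain.
The proof follows the outline of \cite{Sho58,HV20}, but it avoids the syntactic elimination of \(\Pred\) by ignoring such small sets already when terms are evaluated.

\begin{thm}
  \label{thm:axiomatization}
  The theories \(T_\triangleright + \IOpen(L_\triangleright)\) and \(T^I_\triangleright\) are equivalent.
\end{thm}
\begin{proof}
  The axioms (B1)--(B4) follow from \(T_\triangleright\) by the usual open inductions.
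  For (B1) use induction on \(x\), and for (B3) induction on \(z\).
  For (B2) first prove \(\Zero + y = y\) and \(\Succ x + y = \Succ(x+y)\) by induction on \(y\), and then use induction on \(x\).
  For (B4) use induction on \(x\), together with (B2) and the injectivity of \(\Succ\) given by (A3).

  Conversely, let \(M \models T^I_\triangleright\).
  By (A4) and (B2)--(B4), \(M\) is a cancellative commutative monoid, which we view as a subset of its group of differences \(G\).
  With \(1 := \Succ\Zero\) we have \(\Succ a = a+1\), and (B1) gives \(\Pred a = a-1\) for \(a \neq 0\).
  By (A1) the element \(1\) has infinite order, so it generates a subgroup \(\Z\) of \(G\).
  Call a subset of \(M\) \emph{thin} if it has finitely many elements in each coset of \(\Z\).
  A property holds \emph{almost everywhere} if it holds outside a thin set.
  Finite unions of thin sets are thin, and \(\N\) is not thin.
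  If \(m\) is a nonzero integer and \(c \in G\), then \(mx + c = 0\) has at most one solution per coset, so it fails almost everywhere.

  First we claim that every term \(t(x)\) with parameters agrees almost everywhere with \(mx + c\) for some \(m \in \N\) and \(c \in G\).
  We use induction on terms, where only the step from \(t\) to \(\Pred t\) is not immediate.
  If \(m = 0\) and \(c = 0\), then \(\Pred t = 0\) almost everywhere.
  Otherwise \(t \neq 0\) almost everywhere, so \(\Pred t = mx + c - 1\) almost everywhere.

  Next we claim that every atom holds almost everywhere or fails almost everywhere.
  Let its two terms agree almost everywhere with \(mx+c\) and \(nx+d\).
  The equation \(mx + c = nx + d\) has a constant truth value if \(m = n\), and fails almost everywhere otherwise.
  The condition \(mx + c \tri nx + d\), which we regard as false when an argument lies outside \(M\), has a constant truth value if \(m = n = 0\).
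  In all other cases it has at most two solutions per coset.
  Indeed, suppose that \(a\), \(a+k\), \(a+l\) are solutions with integers \(0 < k < l\), and put \(u = ma+c\) and \(v = na+d\).
  Applying (A7) \(j\) times to \(u \tri v\) gives \(u + j \tri v + ju + \triangle_j\).
  Taking \(j = mk\) and \(j = ml\) and using (A9), we obtain
  \[
    nk = mku + \triangle_{mk}, \qquad nl = mlu + \triangle_{ml}.
  \]
  Eliminating \(u\) yields \(l\triangle_{mk} = k\triangle_{ml}\) in \(\Z\), that is, \(m^2kl(l-k) = 0\).
  Hence \(m = 0\), and the first equation then gives \(n = 0\).

  It follows that every quantifier-free formula \(\varphi(x)\) with parameters holds almost everywhere or fails almost everywhere.
  Suppose that \(\varphi\) holds at \(0\) and is preserved by \(\Succ\).
  Then it holds on \(\N\), and hence almost everywhere.
  If \(a \in M \setminus \N\), then by (B1) the distinct elements \(a, a-1, a-2, \dots\) all lie in \(M\).
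  They belong to one coset, so \(\varphi\) holds at one of them, and therefore at \(a\).
  Thus \(M \models \IOpen(L_\triangleright)\).
\end{proof}

\begin{cor}
  \(T_\triangleright + \IOpen(L_\triangleright) \nvdash \forall x \, \exists y \; x \tri y\).
\end{cor}
\begin{proof}
  We expand the model of \cite[Section~3.1]{HV22}.
  Its domain consists of \(\N\) and the polynomials \(bX + a \in \Z[X]\) with \(b > 0\).
  The symbols \(\Zero\), \(\Succ\), \(+\) have their usual meaning, \(\Pred 0 = 0\), and \(\Pred u = u - 1\) for \(u \neq 0\).
  Interpret \(\triangleright\) as \(\{(n,\triangle_n) \mid n \in \N\}\).
  For (A8), note that \(x + 1 \tri x + 1 + y\) forces \(x \in \N\) and \(y = \triangle_{x+1} - (x+1) = \triangle_x\).
  The other axioms of \(T^I_\triangleright\) are immediate, so open induction holds by Theorem~\ref{thm:axiomatization}.
  There is no \(y\) with \(X \tri y\).
\end{proof}

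\section{\texorpdfstring{The \(n\)-Clause Calculus: An Application}{The n-Clause Calculus: An Application}}
\label{sec:nclause}

Finally, we consider the n-clause calculus of \cite{KP13} in the form studied in \cite[Section~5]{HV20}.
Here \(\Zero\) and \(\Succ\) are the only function symbols with values in \(\nat\).
An n-clause has the form \(\forall \vec x \, (\eta \neq t_1 \vee \dots \vee \eta \neq t_r \vee C)\), where \(\eta\) occurs only as displayed and \(C\) is a disjunction of literals containing no equation of sort \(\nat\).
As in the example of \cite{HV20}, we allow a predicate symbol in \(C\).
For a set \(S\) of n-clauses, \(S{\downarrow_j}\) is obtained by replacing each literal \(\eta \neq t\) by \(\eta \neq \Succ^j t\).

\begin{defi}
  An n-clause set \(R\) is \emph{refuted by a cycle} if there are \(i \geq 0\), \(j \geq 1\) and \(S \subseteq R\) such that \(R \models \eta \neq \overline{k}\) for \(k < i\), \(S \models \eta \neq \overline{k}\) for \(i \leq k < i+j\), and \(S \models S{\downarrow_j}\).
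\end{defi}

A two-sorted version of \(S_\D\) now gives \cite[Corollary~5.8]{HV20}.

\begin{cor}
  For some language \(L\) there is an \(L\) n-clause set \(S(\eta)\) that is refuted by a cycle although \(\IOpen(L) \nvdash \neg S(\eta)\).
\end{cor}
\begin{proof}
  Besides \(\nat\), \(\Zero\) and \(\Succ\), let \(L\) have a sort \(\iota\), function symbols \(c : \iota\) and \(g : \iota \to \iota\), and a predicate symbol \(\D : \nat \times \iota\).
  Let \(S(\eta)\) consist of
  \[
    \D(\Zero,c), \qquad
    \forall x \, \forall y \, (\D(x,y) \rightarrow \D(\Succ x, g y)), \qquad
    \forall x \, \forall y \, (\eta \neq x \vee \neg\D(x,y)).
  \]
  The first and third clauses imply \(\eta \neq \Zero\).
  The second and third imply \(\forall x \, \forall y \, (\eta \neq \Succ x \vee \neg\D(x,y))\), so \(S \models S{\downarrow_1}\).
  Thus \(S\) is refuted by a cycle with \(i = 0\) and \(j = 1\).

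  Interpret the two sorts as copies of \(\Z\), the symbols \(\Zero\), \(\Succ\), \(\D\) as in \(\mathcal{Z}_\D\), the constant \(c\) as \(0\), and \(g\) as \(a \mapsto a+2\).
  This structure satisfies \(S(-1)\).
  Replacing \(c\) by \(\Zero\) and \(g\) by \(\Succ\Succ\) turns a quantifier-free \(L\) formula with parameters into one that defines the same set of integers in \(\mathcal{Z}_\D\).
  Hence \(\IOpen(L)\) holds by Proposition~\ref{prop:model}.
\end{proof}

If purely equational clauses are desired, \(\D(x,y)\) can be written as \(d(x,y) = \mathsf{true}\) over a third sort, interpreted as the two truth values.
Equations of this sort are Boolean combinations of \(\D\) atoms, so the proof is unaffected.

\section{Conclusion}

We have separated clause set cycles from open induction by means of three clauses and one structure on the integers.
The structure shows where the difference between the two formalisms lies.
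Its quantifier-free definable subsets are finite or cofinite, so no quantifier-free formula defines a proper subset that contains \(0\) and is closed under the successor function.
The formula \(\exists y \, \D(x,y)\) defines such a subset, namely \(\N\), and this is the formula on which the clause set cycle performs induction.
The same counting of solutions covers the triangular numbers and the n-clause calculus.
The converse separation, conjectured in \cite{HV20}, is proved in \cite{HV22}, so the two formalisms are incomparable.

\end{document}
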